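\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\B}{\mathcal B}
\newcommand{\Cone}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title{The critical rank for almost sure entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81P42; Secondary 46N50, 14N05}

\begin{abstract}
We determine all ranks at which a random state of a tensor product of two
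matrix algebras is entangled with probability one. To be specific, let
$2\leq n\leq m$, let $\omega$ be a faithful state of $M_n(\CC)$, and draw a
rank $r$ extension of $\omega$ to $M_m(\CC)\otimes M_n(\CC)$ from Arveson's
probability measure. Arveson proved that the outcome is almost surely entangled
when $r\leq n/2$, and asked for better estimates of the critical rank.

We first compute the dimension of the space spanned by the pure states in a
generic linear section of any irreducible nondegenerate complex projective
variety. This gives the critical rank for any number of tensor factors and for
every Schmidt number. It also solves a problem of Chen and \DJ okovi\'c on faces
of the set of separable states, and shows that Carath\'eodory's bound $m^2n^2$
for the length of a separable state is asymptotically sharp as $n\to\infty$.

Main result: Put $r_0=(m-1)(n-1)+1$. Entanglement is almost sure if and only if
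either $r<r_0$, or $r=r_0$ and $\binom{m+n-2}{n-1}<r_0^2$.
\end{abstract}
\maketitle

\section{Introduction}\label{S:in}

Let $H$ and $K$ be Hilbert spaces with $2\leq n=\dim H\leq m=\dim K<\infty$.
The \emph{separable} states of $\B(K\otimes H)$ are the mixtures of vector
states defined by product vectors $\xi\otimes\eta$, and all other states are
\emph{entangled}. For a faithful state $\omega$ of $\B(H)$ and $1\leq r\leq mn$,
Arveson \cite{Arv} constructed a natural probability measure $P^{r,\omega}$ on
the set $E^r(\omega)$ of extensions of $\omega$ to $\B(K\otimes H)$ of rank at
most $r$. We recall its definition in Section \ref{S:ga}. His main theorem
\cite[Theorem 9.1]{Arv} says that entanglement has probability $1$ when
$r\leq n/2$, and he showed that this fails when $r=mn$. He wrote $\nu(n,m)$ for
the largest integer such that the probability is $1$ for all $r\leq\nu(n,m)$,
and raised the problem of narrowing the gap \cite[Remark 12.3]{Arv}.

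In this paper we find $\nu(n,m)$ for all $n$ and $m$. Call the pair $(n,m)$
\emph{exceptional} if $n\leq3$ or if one of the following holds:
$$
n=4,\ m\leq49;\qquad n=5,\ m\leq15;\qquad n=6,\ m\leq10;\qquad n=7,\ m\leq8.
$$

\begin{thm}\label{main}
For $2\leq n\leq m$,
$$
\nu(n,m)=\begin{cases}(m-1)(n-1)+1&\text{if $(n,m)$ is exceptional,}\\
(m-1)(n-1)&\text{otherwise.}\end{cases}
$$
For every faithful state $\omega$ of $\B(H)$, the probability $p$ of
entanglement in $(E^r(\omega),P^{r,\omega})$ equals $1$ when $r\leq\nu(n,m)$,
and satisfies $0<p<1$ when $\nu(n,m)<r\leq mn$.
\end{thm}

\begin{rem}[Earlier work]\label{inRem1}
Ruskai and Werner \cite{RW} extended almost sure entanglement to $r\leq m$, and
they too asked for the largest such rank. They noted that it also holds for
$r\leq(m-1)(n-1)$, because by a result of Walgate and Scott \cite{WS} a generic
subspace of such a dimension contains no product vector. That range of ranks had
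been obtained earlier by Lockhart \cite{Loc}. Transferred to Arveson's measure,
these results give
$$
\max\{m,(m-1)(n-1)\}\leq\nu(n,m)<mn,
$$
and we know of no better general estimates. Chen and \DJ okovi\'c \cite{CD13}
studied the dimension of the set of separable states of rank at most $r$ when
$mn\leq6$, and recorded that it is unknown in general for $2<r<mn$.

A generic subspace of dimension $(m-1)(n-1)+1$ contains exactly
$\binom{m+n-2}{n-1}$ product vectors up to scalars, so the separable states
supported in it form a polytope. For $m=n=3$, Ha and Kye \cite{HK} showed that
this is a simplex with six vertices. To compute its dimension in general is Open
Problem 1 of \cite{CD15}, which we solve in Theorem \ref{leThm1}.

The extra rank of almost sure entanglement in the exceptional cases comes from
counting the vertices of this polytope. The main work in Theorem \ref{main} lies
in the other direction: separability has positive probability whenever such a
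count does not forbid it. The question of when separability becomes
\emph{likely} is a different one, for which see \cite{ASY}.
\end{rem}

\begin{rem}[Notation and conventions]\label{inRem2}
Throughout, $L$ is a Hilbert space of finite dimension $N\geq2$, and $\PP(L)$ is
the space of lines $[\zeta]$ in $L$. The Grassmannian $G_r(L)$ of
$r$-dimensional subspaces carries its unitarily invariant probability measure.
We write $\xi\otimes\bar\eta$ for the operator
$\zeta\mapsto\langle\zeta,\eta\rangle\xi$, and thereby identify $L\otimes\bar L$
with $\B(L)$. For $R\in G_r(L)$, the self-adjoint operators on $L$ with range in
$R$ form a real vector space $\B(R)^{\sa}$ of dimension $r^2$. For self-adjoint
operators, real and complex linear independence are the same thing.

A subset of a manifold is \emph{null} if it has Lebesgue measure zero in every
chart. Since a submersion is locally a coordinate projection, a Borel set is null
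iff its inverse image under a surjective submersion is null. A \emph{variety} is
a complex projective algebraic set. It is \emph{nondegenerate} if it lies in no
hyperplane.
\end{rem}

\begin{rem}[Cones of mixtures]\label{inRem3}
For a closed set $Y\subseteq\PP(L)$, let $\Cone(Y)$ be the convex cone of all
finite sums of operators $\zeta\otimes\bar\zeta$ with $[\zeta]\in Y$, the empty
sum included. Its elements of trace $1$ form the convex hull of a compact set, so
$\Cone(Y)$ is closed. When $L=K\otimes H$ and $Y$ is the \emph{Segre variety} of
product vectors, these elements are the density operators of the separable
states. Write $Y_R=Y\cap\PP(R)$. The range of $\sum_i\zeta_i\otimes\bar\zeta_i$
is the span of the $\zeta_i$, and hence
\begin{equation}\label{inEq1}
\Cone(Y)\cap\B(R)^{\sa}=\Cone(Y_R).
\end{equation}
This is the observation behind the range criterion of \cite{Hor}.
\end{rem}

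We deduce Theorem \ref{main} from the computation of an integer attached to the
range of a state.

\begin{defn}
The \emph{span invariant} $s_Y(R)$ of a subspace $R\subseteq L$ is the dimension
of the real linear span of $\Cone(Y_R)$.
\end{defn}

Thus $s_Y(R)$ is at most $(\dim R)^2$, and at most the number of points of
$Y_R$. For generic $R$ there is no other constraint.

\begin{thm}\label{span}
Let $Y\subseteq\PP(L)$ be an irreducible nondegenerate variety of codimension
$c\geq1$ and degree $\delta$. For almost every $R\in G_r(L)$,
$$
s_Y(R)=\begin{cases}0&\text{if $r\leq c$,}\\
\min(\delta,r^2)&\text{if $r=c+1$,}\\
r^2&\text{if $c+2\leq r\leq N$.}\end{cases}
$$
Moreover, when $r=c+1$, for almost every $R$ the set $Y_R$ consists of $\delta$
points $[x_1],\dots,[x_\delta]$, and any $\min(\delta,r^2)$ of the operators
$x_i\otimes\bar x_i$ are linearly independent.
\end{thm}

The delicate case is $r=c+1$. The vectors $x_i$ are known to be in linearly
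general position, but that does not suffice: any number of distinct points on a
circle in the Bloch sphere $\PP(\CC^2)$ are in general position, while their
projections span at most three dimensions. Nor can the $x_i$ be perturbed
separately, since $r$ of them determine all the others. Our argument has two
steps. Representation theory provides a permutation $\sigma$ for which the
\emph{mismatched} operators $x_i\otimes\bar x_{\sigma(i)}$ are independent
(Section \ref{S:re}). We then treat $R$ and $\bar R$ as independent variables and
remove $\sigma$ by analytic continuation, using Harris's theorem on the monodromy
of hyperplane sections (Section \ref{S:ac}).

Theorems \ref{span} and \ref{main} are proved in Sections \ref{S:sp} and
\ref{S:cr}. Section \ref{S:le} contains the applications to faces and lengths,
and in Section \ref{S:pt} we find the corresponding critical rank for the partial
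transpose test. The facts we use about linear sections of varieties are stated in
an appendix.

\section{A Gaussian model for the spaces $(E^r(\omega),P^{r,\omega})$}\label{S:ga}

In this section we reduce questions about null sets for Arveson's measure to
questions about a generic subspace.

The construction of \cite[Sections 2, 6 and 7]{Arv} is as follows. Let
$V^r(H,K)$ be the set of $r$-tuples $v=(v_1,\dots,v_r)$ in $\B(H,K)$ with
$\sum_kv_k^*v_k=\mathbf 1_H$. These are the isometries of $H$ into the direct sum
of $r$ copies of $K$, so $V^r(H,K)$ has a unique probability measure $\mu$
invariant under the left action of $U(rm)$. Fix a vector
$\xi_\omega\in H\otimes H$ that is cyclic for $\mathbf 1\otimes\B(H)$ and
satisfies $\omega(b)=\langle(\mathbf 1\otimes b)\xi_\omega,\xi_\omega\rangle$.
Then $P^{r,\omega}$ is the image of $\mu$ under $v\mapsto\rho_v$, where
$$
\rho_v(x)=\sum_{k=1}^r\langle x(v_k\otimes\mathbf 1)\xi_\omega,
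(v_k\otimes\mathbf 1)\xi_\omega\rangle,\qquad x\in\B(K\otimes H).
$$

We compare $\rho_v$ with the random positive operator
\begin{equation}\label{gaEq1}
W_r=\zeta_1\otimes\bar\zeta_1+\cdots+\zeta_r\otimes\bar\zeta_r,
\end{equation}
where $\zeta_1,\dots,\zeta_r$ are independent standard complex Gaussian vectors
in $L$. The comparison is familiar from the theory of random channels (see
\cite{KNP}).

\begin{prop}\label{gaProp1}
Let $L=K\otimes H$. There is a random invertible operator $b\in\B(H)$ such that
the state with density operator
$(\mathbf 1\otimes b)W_r(\mathbf 1\otimes b)^*$ has distribution $P^{r,\omega}$.
In particular, if $Y$ is the Segre variety, then
$$
P^{r,\omega}\{\rho:\rho\text{ is separable}\}=\Prob\{W_r\in\Cone(Y)\}.
$$
\end{prop}

\begin{proof}
Choose orthonormal bases and identify each vector in a tensor product with its
matrix of coefficients, so that $a\otimes b$ acts by $z\mapsto azb^T$. The cyclic
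vector $\xi_\omega$ becomes an invertible $n\times n$ matrix $\Xi$, and the
$\zeta_k$ become Gaussian $m\times n$ matrices $z_k$. Since $m\geq n$, the matrix
$t=(\sum_kz_k^*z_k)^{1/2}$ is almost surely invertible, and $v_k=z_kt^{-1}$
defines a random point $v$ of $V^r(H,K)$. The left action of $U(rm)$ preserves
the distribution of $(z_1,\dots,z_r)$ and does not change $t$. Hence $v$ has
distribution $\mu$. With $b=(t^{-1}\Xi)^T$ we have
$$
(v_k\otimes\mathbf 1)\xi_\omega=z_kt^{-1}\Xi=(\mathbf 1\otimes b)\zeta_k,
$$
which proves the first assertion. The second follows because
$\mathbf 1\otimes b$ permutes the product vectors.
\end{proof}

The next result lets us work with one range at a time.

\begin{prop}\label{gaProp2}
Let $1\leq r\leq N$ and let $\mathcal E$ be a Borel set of positive operators on
$L$. Then $\Prob\{W_r\in\mathcal E\}=0$ iff $\mathcal E\cap\B(R)^{\sa}$ is null
in $\B(R)^{\sa}$ for almost every $R\in G_r(L)$.
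\end{prop}

\begin{proof}
We have $W_r=ZZ^*$, where $Z:\CC^r\to L$ has columns $\zeta_k$. Put
$$
\Sigma=\{Z\in\B(\CC^r,L):ZZ^*\in\mathcal E\},\qquad
T=\{(Z,g):g\in GL_r(\CC),\ Zg\in\Sigma\}.
$$
The probability in question vanishes iff $\Sigma$ is null. The section of $T$ at
a fixed $g$ is $\Sigma g^{-1}$, so by Fubini's theorem $\Sigma$ is null iff $T$
is null.

Now fix an injective $Z$, with range $R$. The map $g\mapsto gg^*$ is a submersion
of $GL_r(\CC)$ onto the positive definite matrices, because its derivative at $g$
sends $\frac12h(g^*)^{-1}$ to $h$ for every self-adjoint $h$. Hence
$g\mapsto Zgg^*Z^*$ is a submersion onto the open subset of $\B(R)^{\sa}$
consisting of the positive operators of rank $r$. The operators of smaller rank
are null in $\B(R)^{\sa}$. So the section of $T$ at $Z$ is null iff
$\mathcal E\cap\B(R)^{\sa}$ is null. A Gaussian $Z$ is almost surely injective,
and its range has the invariant distribution on $G_r(L)$. A second application of
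Fubini's theorem completes the proof.
\end{proof}

\begin{cor}\label{gaCor1}
Let $Y\subseteq\PP(L)$ be closed and $1\leq r\leq N$. Then
$\Prob\{W_r\in\Cone(Y)\}=0$ iff $s_Y(R)<r^2$ for almost every $R\in G_r(L)$.
\end{cor}

\begin{proof}
A convex cone that spans $\B(R)^{\sa}$ has interior points, and one that does not
span is null. Apply Proposition \ref{gaProp2} and (\ref{inEq1}).
\end{proof}

\section{Rearrangements of elementary tensors}\label{S:re}

A finite family of vectors in a complex vector space of dimension $p$ is in
\emph{general position} if every subfamily with at most $p$ members is linearly
independent. This section is devoted to the following fact.

\begin{prop}\label{reProp1}
Let $E$ and $F$ be complex vector spaces of dimensions $p$ and $q$, let
$d\leq pq$, and let $x_1,\dots,x_d\in E$ and $y_1,\dots,y_d\in F$ be two families
in general position. Then there is a permutation $\sigma\in S_d$ such that
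$x_1\otimes y_{\sigma(1)},\dots,x_d\otimes y_{\sigma(d)}$ are linearly
independent.
\end{prop}

We use the following standard facts about the symmetric group
\cite[Sections 4 and 6]{Jam}. Its complex representations are self-dual. For a
Young diagram $\lambda$ with $d$ boxes, any polytabloid of shape $\lambda$
generates the irreducible Specht module $S^\lambda$. If $\lambda'$ is the
transposed diagram, then $S^{\lambda'}\cong S^\lambda\otimes\sgn$.

Let $S_d$ act on $E^{\otimes d}$ by permuting the factors, and let $M_x$ be the
submodule spanned by the tensors $x_{\pi(1)}\otimes\cdots\otimes x_{\pi(d)}$,
$\pi\in S_d$. The lemma below is a special case of a theorem of Gamas \cite{Gam}
(see also \cite{Ber}), and we include the short argument.

\begin{lem}\label{reLem1}
If $x_1,\dots,x_d$ are in general position in $E$ and $\lambda$ has at most $p$
rows, then $M_x$ contains a copy of $S^\lambda$.
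\end{lem}

\begin{proof}
Number the boxes of $\lambda$ by $1,\dots,d$, and let $i(j)$ be the row of box
$j$. A column $J$ has $|J|\leq p$ boxes, so the vectors $x_j$, $j\in J$, are
independent. Therefore
$$
D_J=\det\big(f_i(x_j)\big)_{1\leq i\leq|J|,\ j\in J}
$$
is a nonzero polynomial function of $(f_1,\dots,f_p)\in(E^*)^p$. Choose a basis
$f_1,\dots,f_p$ of $E^*$ at which none of these finitely many polynomials
vanishes.

The distinct rearrangements of $f_{i(1)}\otimes\cdots\otimes f_{i(d)}$ are
linearly independent in $(E^*)^{\otimes d}$, and $S_d$ permutes them as it
permutes the tabloids of shape $\lambda$. Let $\phi$ be the alternating sum of
the images of this tensor under the permutations that preserve every column. Then
$\phi$ is a polytabloid, so it generates a copy of $S^\lambda$. Moreover
$$
\phi(x_1\otimes\cdots\otimes x_d)=\pm\prod_JD_J\neq0.
$$
Restriction of functionals to $M_x$ is therefore a nonzero equivariant map
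$S^\lambda\to M_x^*\cong M_x$, and it is injective because $S^\lambda$ is
irreducible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reProp1}]
Since $d\leq pq$, there is a diagram $\lambda$ with $d$ boxes, at most $p$ rows
and at most $q$ columns. By Lemma \ref{reLem1}, $M_x$ contains $S^\lambda$ and
$M_y$ contains $S^{\lambda'}\cong(S^\lambda)^*\otimes\sgn$. Hence the submodule
$$
M_x\otimes M_y\subseteq E^{\otimes d}\otimes F^{\otimes d}
\cong(E\otimes F)^{\otimes d}
$$
contains the sign representation, and the antisymmetrizing projection of
$(E\otimes F)^{\otimes d}$ does not vanish on it. This submodule is spanned by
the tensors $\bigotimes_i(x_{\alpha(i)}\otimes y_{\beta(i)})$ with
$\alpha,\beta\in S_d$. So for some $\alpha$ and $\beta$,
$$
(x_{\alpha(1)}\otimes y_{\beta(1)})\wedge\cdots\wedge
(x_{\alpha(d)}\otimes y_{\beta(d)})\neq0,
$$
and we may take $\sigma=\beta\alpha^{-1}$.
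\end{proof}

\section{Analytic continuation of hyperplane sections}\label{S:ac}

We now treat the critical case of Theorem \ref{span} for curves. The analytic
ingredient is a standard form of polarization. As usual, $\bar M$ denotes a
complex manifold $M$ with the conjugate complex structure.

\begin{lem}\label{acLem1}
Let $M$ be a connected complex manifold and let $\Phi$ be a holomorphic map from
$M\times\bar M$ to a finite-dimensional vector space. If $\Phi$ is not
identically zero, then $\{u\in M:\Phi(u,u)=0\}$ is null.
\end{lem}

\begin{proof}
The map $u\mapsto\Phi(u,u)$ is real-analytic on a connected manifold. If its zero
set is not null, it vanishes identically (see \cite[Proposition B.1]{Arv}). In
that case, take holomorphic coordinates centered at some point of $M$ and expand
$\Phi(z,w)=\sum a_{\alpha\beta}z^\alpha\bar w^\beta$. Applying
$\partial_z^\alpha\partial_{\bar z}^\beta$ to the identity $\Phi(z,z)=0$ at $z=0$
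gives $a_{\alpha\beta}=0$. So $\Phi$ vanishes on a nonempty open subset of the
connected manifold $M\times\bar M$, and hence everywhere.
\end{proof}

\begin{prop}\label{acProp1}
Let $E$ be a Hilbert space of dimension $r+1\geq3$, let $C\subseteq\PP(E)$ be an
irreducible nondegenerate curve of degree $\delta$, and put
$d=\min(\delta,r^2)$. For almost every $R\in G_r(E)$, the set $C_R$ consists of
$\delta$ points $[x_1],\dots,[x_\delta]$, and any $d$ of the operators
$x_i\otimes\bar x_i$ are linearly independent.
\end{prop}

\begin{proof}
Let $U\subseteq G_r(E)$ be the open set of hyperplanes transverse to $C$, as in
Theorem \ref{apThm2}. Its complement is null. Let $\tilde U\to U$ be the
$\delta!$-sheeted covering whose fiber over $R$ consists of all orderings of
$C_R$. By Theorem \ref{apThm2}(ii) the monodromy action on this fiber is
transitive, so $\tilde U$ is a connected complex manifold.

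Let $M$ be the set of all $u=(R,x_1,\dots,x_\delta)$ in which $R\in U$ and the
$x_i$ are nonzero vectors with $C_R=\{[x_1],\dots,[x_\delta]\}$. It is a
holomorphic fiber bundle over $\tilde U$ with connected fiber
$(\CC\setminus\{0\})^\delta$. Thus $M$ is a connected complex manifold, the maps
$x_i:M\to E$ are holomorphic, and $M\to U$ is a surjective submersion. The group
$S_\delta$ acts holomorphically on $M$ by relabelling the vectors. Define a
holomorphic map $\Phi:M\times\bar M\to\wedge^d(E\otimes\bar E)$ by
$$
\Phi(u,u')=\big(x_1(u)\otimes\overline{x_1(u')}\big)\wedge\cdots\wedge
\big(x_d(u)\otimes\overline{x_d(u')}\big).
$$

We claim that $\Phi$ is not identically zero. By Theorem \ref{apThm2}(i) there is
a point $u=(R,x_1,\dots,x_\delta)$ of $M$ whose vectors are in general position
in $R$. Since $d\leq r^2$, Proposition \ref{reProp1} applies to
$x_1,\dots,x_d\in R$ and $\bar x_1,\dots,\bar x_d\in\bar R$. It gives
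$\sigma\in S_d$ such that the tensors $x_i\otimes\bar x_{\sigma(i)}$,
$1\leq i\leq d$, are independent. The point
$$
u'=(R,x_{\sigma(1)},\dots,x_{\sigma(d)},x_{d+1},\dots,x_\delta)
$$
also lies in $M$, and $\Phi(u,u')\neq0$, as claimed.

By Lemma \ref{acLem1}, the set $M_0=\{u\in M:\Phi(u,u)=0\}$ is null. Let $U_0$ be
the relatively closed set of those $R\in U$ for which some $d$ of the operators
$x_i\otimes\bar x_i$ are dependent. The inverse image of $U_0$ in $M$ is the
union of the finitely many translates of $M_0$ under $S_\delta$. It is therefore
null, and so is $U_0$.
\end{proof}

\section{Generic values of the span invariant}\label{S:sp}

Sections of positive dimension are easier, because for them polarization alone is
enough.

\begin{lem}\label{spLem1}
If $X$ is an irreducible nondegenerate variety in $\PP(R)$, then $\Cone(X)$ spans
$\B(R)^{\sa}$.
\end{lem}

\begin{proof}
Let $M$ be the set of nonzero $\zeta\in R$ such that $[\zeta]$ is a smooth point
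of $X$. The smooth points of an irreducible variety form a dense connected
manifold \cite[Chapter 0]{GH}. So $M$ is a connected complex manifold, and it
spans $R$. Suppose that $b\in\B(R)^{\sa}$ is orthogonal to $\Cone(X)$ in the
trace inner product. Then $\Phi(\zeta,\eta)=\langle b\zeta,\eta\rangle$ is
holomorphic on $M\times\bar M$ and vanishes on the diagonal. By Lemma
\ref{acLem1} it vanishes identically, and hence $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
If $r\leq c$, then $Y_R$ is empty for almost every $R$, by Theorem \ref{apThm1}.
If $r\geq c+2$, the same theorem says that $Y_R$ is almost surely irreducible and
nondegenerate in $\PP(R)$, so that $s_Y(R)=r^2$ by Lemma \ref{spLem1}.

Let $r=c+1$. Since $Y$ is nondegenerate it is not a point, so $r+1\leq N$. Choose
$E\in G_{r+1}(L)$ at random, and then choose $R\in G_r(E)$ at random. The
distribution of $R$ is unitarily invariant, so it is the given measure on
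$G_r(L)$. By Theorem \ref{apThm1}, $C=Y_E$ is almost surely an irreducible
nondegenerate curve of degree $\delta$ in $\PP(E)$. For every such $E$,
Proposition \ref{acProp1} shows that $Y_R=C_R$ has the property stated in the
last sentence of the theorem for almost every $R\in G_r(E)$. The subspaces with
that property form a semialgebraic, hence Borel, subset of $G_r(L)$, and by
Fubini's theorem it has measure $1$. For these subspaces
$s_Y(R)\geq\min(\delta,r^2)$, and the opposite inequality is clear.
\end{proof}

\section{The critical rank}\label{S:cr}

Let $Y\subseteq\PP(L)$ be an irreducible nondegenerate variety of codimension
$c\geq1$ and degree $\delta$, and define
\begin{equation}\label{crEq1}
\nu(Y)=\begin{cases}c+1&\text{if $\delta<(c+1)^2$,}\\
c&\text{if $\delta\geq(c+1)^2$.}\end{cases}
\end{equation}
The preceding sections yield the general form of the main result.

\begin{thm}\label{crThm1}
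The probability that $W_r$ belongs to $\Cone(Y)$ is zero for
$1\leq r\leq\nu(Y)$, and lies strictly between $0$ and $1$ for $\nu(Y)<r\leq N$.
\end{thm}

\begin{proof}
By Theorem \ref{span}, $s_Y(R)<r^2$ almost everywhere when $r\leq\nu(Y)$, and
$s_Y(R)=r^2$ almost everywhere when $r>\nu(Y)$. By Corollary \ref{gaCor1}, the
probability is zero in the first case and positive in the second. The tuples
$(\zeta_1,\dots,\zeta_r)$ for which (\ref{gaEq1}) lies outside the closed cone
$\Cone(Y)$ form an open set. By (\ref{inEq1}) it contains $(\zeta,0,\dots,0)$
whenever $[\zeta]\notin Y$. So the probability is less than $1$.
\end{proof}

The Segre variety of $K\otimes H$ is irreducible and nondegenerate, of dimension
$m+n-2$. Its codimension and degree are \cite[Lecture 18]{Har}
\begin{equation}\label{crEq2}
c=(m-1)(n-1),\qquad\delta=\binom{m+n-2}{n-1}.
\end{equation}

\begin{lem}\label{crLem1}
For $2\leq n\leq m$, the numbers (\ref{crEq2}) satisfy $\delta<(c+1)^2$ iff
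$(n,m)$ is exceptional.
\end{lem}

\begin{proof}
Put $a=n-1$, $b=m-1$ and $Q(a,b)=\binom{a+b}{a}/(ab+1)^2$. We must decide when
$Q(a,b)<1$. For $a\leq2$ this always holds, since
$$
Q(1,b)=\frac1{b+1},\qquad Q(2,b)=\frac{(b+1)(b+2)}{2(2b+1)^2}.
$$
For $3\leq a\leq b$, consider the ratio
$$
\frac{Q(a,b+1)}{Q(a,b)}=\frac{a+b+1}{b+1}\Big(\frac{ab+1}{ab+a+1}\Big)^2
>\frac{(b+4)b^2}{(b+1)^3}.
$$
The right side exceeds $1$ when $b\geq4$, and for $a=b=3$ the ratio itself is
$700/676$. So for each $a\geq3$, $Q(a,b)$ increases with $b\geq a$. For
$4\leq n\leq7$, the following table shows where it passes $1$.
$$
\begin{array}{c|rrr|rrr}
n&m&\delta&(c+1)^2&m&\delta&(c+1)^2\\ \hline
4&49&20825&21025&50&22100&21904\\
5&15&3060&3249&16&3876&3721\\
6&10&2002&2116&11&3003&2601\\
7&8&1716&1849&9&3003&2401
\end{array}
$$
Finally, $Q(7,7)=3432/2500>1$, and for $a\geq7$,
$$
\frac{Q(a+1,a+1)}{Q(a,a)}=\frac{4a+2}{a+1}\Big(\frac{a^2+1}{(a+1)^2+1}\Big)^2
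>3\Big(\frac78\Big)^4>1.
$$
Hence $Q(a,b)\geq Q(a,a)>1$ whenever $7\leq a\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the Segre variety. By Proposition \ref{gaProp1},
$1-p=\Prob\{W_r\in\Cone(Y)\}$. By Theorem \ref{crThm1}, $p=1$ for $r\leq\nu(Y)$
and $0<p<1$ for $\nu(Y)<r\leq mn$. Thus $\nu(n,m)=\nu(Y)$, and its value is given
by (\ref{crEq1}), (\ref{crEq2}) and Lemma \ref{crLem1}.
\end{proof}

Other choices of $Y$ give the critical ranks for other kinds of entanglement. The
codimensions and degrees in the next two remarks are classical
\cite[Lectures 12, 18 and 19]{Har}.

\begin{rem}[Several tensor factors]\label{crRem1}
Let $L=\CC^{n_1}\otimes\cdots\otimes\CC^{n_k}$, with $k\geq2$ and all
$n_i\geq2$. The product vectors form an irreducible nondegenerate variety $Y$
with
$$
c+1=\prod_in_i-\sum_i(n_i-1),\qquad
\delta=\frac{\big(\sum_i(n_i-1)\big)!}{\prod_i(n_i-1)!}.
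$$
The state obtained by normalizing $W_r$ is fully separable with positive
probability iff $r>\nu(Y)$. For $k$ qubits, $c+1=2^k-k$ and $\delta=k!$. One
checks directly that $k!<(2^k-k)^2$ for $2\leq k\leq8$, while $k!>4^k$ for
$k\geq9$. So \emph{the critical rank for $k$ qubits is $2^k-k$ when $k\leq8$, and
$2^k-k-1$ when $k\geq9$.}
\end{rem}

\begin{rem}[Schmidt numbers]\label{crRem2}
For $1\leq k<n$, the vectors of Schmidt rank at most $k$ in $K\otimes H$ form an
irreducible nondegenerate variety $Y^k$ with
$$
c=(m-k)(n-k),\qquad
\delta=\prod_{i=0}^{n-k-1}\binom{m+i}{k}\Big/\binom{k+i}{k}.
$$
A state has \emph{Schmidt number} at most $k$ when its density operator lies in
$\Cone(Y^k)$. Invertible operators $\mathbf 1\otimes b$ preserve $Y^k$, so
Proposition \ref{gaProp1} applies. Hence \emph{the states of Schmidt number at
most $k$ have positive $P^{r,\omega}$-measure iff $r>\nu(Y^k)$.} For example, if
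$m=n$ and $k=n-1$, then $c=1$ and $\delta=n$. So when $m=n$, a random extension
of rank two almost surely has Schmidt number $n$ if $n\leq3$, but not if
$n\geq4$.
\end{rem}

\section{Separable states of large length}\label{S:le}

Let $Y$, $c$ and $\delta$ be as in Theorem \ref{span}. The \emph{length} of
$A\in\Cone(Y)$ is the least number of terms in a representation
$A=\sum_i\zeta_i\otimes\bar\zeta_i$ with $[\zeta_i]\in Y$. By (\ref{inEq1}) and
Carath\'eodory's theorem for cones, it is at most $s_Y(R)$, where $R$ is the
range of $A$. In particular it is at most $(\rank A)^2$.

Write $\ell(n,m)$ for the largest length of a separable state of
$\B(K\otimes H)$. The general estimates known to us are
\begin{equation}\label{leEq1}
\frac{m^2n^2}{2m+2n-3}\leq\ell(n,m)\leq m^2n^2,
\end{equation}
the first from \cite{CD13} and the second from \cite{Hor}. For $m=n$ they are of
orders $n^3$ and $n^4$. We show that the upper bound is asymptotically correct.
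The idea of bounding lengths from below by means of a face with finitely many
extreme points was used in \cite{HK} for $m=n=3$, and in \cite{dDK} for cones of
moments.

Let $F_R$ be the set of operators of trace $1$ in $\Cone(Y_R)$. By (\ref{inEq1}),
it is a face of the convex set of operators of trace $1$ in $\Cone(Y)$.

\begin{thm}\label{leThm1}
Put $d=\min(\delta,(c+1)^2)$. For almost every $R\in G_{c+1}(L)$, the face $F_R$
is a polytope of dimension $d-1$ with $\delta$ vertices, and almost every point
of $F_R$ has length exactly $d$.
\end{thm}

\begin{proof}
By Theorem \ref{span}, $F_R$ is the convex hull of $\delta$ distinct projections
of rank one, whose linear span has dimension $d$. Each of them is an extreme
point, and since they all have trace $1$, their affine span has dimension $d-1$.
Every point of $F_R$ has length at most $s_Y(R)=d$. By (\ref{inEq1}), a point of
smaller length lies in the convex hull of some $d-1$ vertices. There are finitely
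many such convex hulls, each of dimension at most $d-2$.
\end{proof}

With $c$ and $\delta$ as in Remark \ref{crRem1}, the dimension formula answers
Open Problem 1 of \cite{CD15}, for any number of tensor factors.

\begin{cor}\label{leCor1}
Suppose that $(n,m)$ is not exceptional, as is the case whenever $n\geq8$, and
let $r=(m-1)(n-1)+1$. The separable states of $(E^r(\omega),P^{r,\omega})$ have
positive measure, and almost all of them have length exactly $r^2$. Consequently
$$
\Big(1-\frac1n\Big)^4m^2n^2\leq\big((m-1)(n-1)+1\big)^2\leq\ell(n,m)\leq m^2n^2.
$$
\end{cor}

\begin{proof}
Theorem \ref{main} gives positivity of the measure. Let $Y$ be the Segre variety,
and let $\mathcal E$ be the semialgebraic set of elements of $\Cone(Y)$ of length
less than $r^2$. When $Y_R$ is finite, $\mathcal E\cap\B(R)^{\sa}$ lies in
finitely many proper subspaces of $\B(R)^{\sa}$. So
$\Prob\{W_r\in\mathcal E\}=0$ by Proposition \ref{gaProp2}. Conjugation by an
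invertible operator $\mathbf 1\otimes b$ preserves length, and Proposition
\ref{gaProp1} transfers the conclusion to $P^{r,\omega}$. The first inequality
holds because $m\geq n$.
\end{proof}

\section{The critical rank for the partial transpose}\label{S:pt}

The usual test for entanglement is that of Peres \cite{Per}: the density operator
$A$ of a separable state has a positive partial transpose $A^\Gamma$. Here
$(a\otimes b)^\Gamma=a\otimes b^T$, relative to a fixed orthonormal basis of $H$.
We show that this test has its own critical rank, which is in general much
smaller than $\nu(n,m)$. The proof uses an observation of \cite{KCKL} about
product vectors in kernels, and the Vandermonde product vectors of \cite{Par}.

\begin{thm}\label{ptThm1}
The states of $(E^r(\omega),P^{r,\omega})$ with positive partial transpose have
positive measure iff $r\geq m+n-1$.
\end{thm}

\begin{proof}
Conjugating $A$ by an invertible operator $\mathbf 1\otimes b$ does not affect
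positivity of $A^\Gamma$. By Proposition \ref{gaProp1} we may therefore work with
$W_r$. In this proof $\eta^c\in H$ is the vector whose coordinates are the
conjugates of those of $\eta$. Checking on operators $A=a\otimes b$, we find that
\begin{equation}\label{ptEq1}
\langle A^\Gamma(\xi\otimes\eta^c),\xi_1\otimes\eta_1^c\rangle
=\langle A(\xi\otimes\eta_1),\xi_1\otimes\eta\rangle.
\end{equation}

Suppose that $r\leq m+n-2$. Let $R$ be the span of the Gaussian vectors
$\zeta_1,\dots,\zeta_r$, viewed as $m\times n$ matrices, and let $K_0\subseteq K$
be the span of all their columns. Then $R\subseteq K_0\otimes H$, and
$\xi\otimes H\perp R$ only if $\xi\perp K_0$. Almost surely
$\dim K_0=\min(m,rn)$. Also, almost surely the matrix $\zeta_1$ has rank $n$, so
that $K\otimes\eta\perp R$ only if $\eta=0$. Fix such an $R$.

The Segre variety of $K_0\otimes H$ has dimension $\min(m,rn)+n-2\geq r$, so it
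meets every linear subspace of codimension $r$. Hence there are nonzero vectors
$\xi\in K_0$ and $\eta\in H$ with $\xi\otimes\eta\perp R$. By the preceding
paragraph we can choose $\eta_1$ and $\xi_1$ so that the orthogonal projections
$\alpha$ and $\beta$ of $\xi\otimes\eta_1$ and $\xi_1\otimes\eta$ onto $R$ are
nonzero. Now let $A\in\B(R)^{\sa}$ satisfy $A^\Gamma\geq0$. By (\ref{ptEq1}),
$$
\langle A^\Gamma(\xi\otimes\eta^c),\xi\otimes\eta^c\rangle
=\langle A(\xi\otimes\eta),\xi\otimes\eta\rangle=0,
$$
so $A^\Gamma(\xi\otimes\eta^c)=0$. Using (\ref{ptEq1}) again, we get
$\langle A\alpha,\beta\rangle=0$. This confines $A$ to a proper subspace of
$\B(R)^{\sa}$, and Proposition \ref{gaProp2} gives $\Prob\{W_r^\Gamma\geq0\}=0$.

Suppose next that $r\geq m+n-1$. For $t\in\CC$, put
$\xi_t=(1,t,\dots,t^{m-1})$ and $\eta_t=(1,t,\dots,t^{n-1})$. The vectors
$\xi_t\otimes\eta_t$ have coordinates $t^{i+j}$, so they span a space of
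dimension $m+n-1$. The vectors $\xi_t\otimes\eta_t^c$ have coordinates
$t^i\bar t^{\,j}$, which are linearly independent functions of $t$, so finitely
many of them span $K\otimes H$. Let $A$ be the sum of the projections onto the
corresponding vectors $\xi_t\otimes\eta_t$. Then $A$ is positive of rank at most
$r$, and $A^\Gamma$ is positive definite. So the open set of tuples
$(\zeta_1,\dots,\zeta_r)$ for which $W_r^\Gamma$ is positive definite is
nonempty, and it has positive probability.
\end{proof}

Thus for $m+n-1\leq r\leq\nu(n,m)$, a random extension is almost surely
entangled, yet with positive probability the partial transpose fails to detect
this. That interval of ranks is empty for $n=2$ and nonempty for all $n\geq3$.

\section{Concluding remarks}\label{S:co}

\begin{rem}[Other marginals and other measures]
If $\omega$ is not faithful, one compresses $H$ to the support of $\omega$, as in
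\cite[Section 4]{Arv}. Theorem \ref{main} then holds with $\rank\omega$ in place
of $n$, provided that $\rank\omega\geq2$.

One can also leave the marginal free. The map $Z\mapsto ZZ^*$ is a submersion
from the injective operators $\CC^r\to L$ onto the manifold of positive operators
of rank $r$. So Theorem \ref{crThm1} holds for every probability measure on that
manifold with a positive density. A semialgebraic subset of the manifold is null
unless it has interior points. It follows that the separable states of rank $r$
have interior points among all states of rank $r$ exactly when $r>\nu(n,m)$.
\end{rem}

\begin{rem}[Channels]
The state $\rho_v$ is separable iff the channel $a\mapsto\sum_kv_kav_k^*$ is
entanglement breaking \cite{HSR}. So a channel from $\B(H)$ to $\B(K)$ whose
$r\leq mn$ Kraus operators are drawn from $(V^r(H,K),\mu)$ is entanglement
breaking with positive probability iff $r>\nu(n,m)$.
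\end{rem}

\begin{rem}[The size of the probability]
Analytic continuation gives no numerical lower bound for the probability of
separability when $r>\nu(n,m)$. For $m=n$ large, the results of \cite{ASY} show
that this probability is very small for every $r\leq n^2$. It would be
interesting to know its rate of decay at the first rank where it is positive.
\end{rem}

\appendix
\section{Linear sections of projective varieties}\label{S:ap}

We state the two classical results used in Sections \ref{S:ac} and \ref{S:sp}.
The first combines the basic properties of dimension and degree with Bertini's
theorem. See \cite[Lectures 11 and 18]{Har}, in particular Proposition 18.10,
which is applied to one hyperplane at a time.

\begin{thm}\label{apThm1}
Let $Y\subseteq\PP(L)$ be an irreducible nondegenerate variety of codimension $c$
and degree $\delta$. For all $R$ outside a proper algebraic subset of $G_r(L)$,
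and hence for almost all $R$, the following hold.
\begin{enumerate}
\item[(i)] If $r\leq c$, then $Y_R$ is empty.
\item[(ii)] If $r\geq c+2$, then $Y_R$ is an irreducible variety of dimension
$r-c-1$ and degree $\delta$, and it is nondegenerate in $\PP(R)$.
\end{enumerate}
\end{thm}

The second consists of the general position theorem and the monodromy theorem
that underlies Harris's uniform position principle. Both are proved in
\cite[Chapter III, \S1]{ACGH}.

\begin{thm}\label{apThm2}
Let $C\subseteq\PP(\CC^{r+1})$, $r\geq2$, be an irreducible nondegenerate curve
of degree $\delta$, possibly singular. The hyperplanes that meet $C$ only at
smooth points, and do so transversally, form a nonempty Zariski open set $U$. The
sets $C_R$, $R\in U$, are the fibers of an unramified holomorphic covering of $U$
with $\delta$ sheets. Moreover:
\begin{enumerate}
\item[(i)] For all $R$ in a nonempty Zariski open subset of $U$, any $r$ or fewer
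points of $C_R$ are linearly independent.
\item[(ii)] The monodromy group of the covering is the full symmetric group
$S_\delta$.
\end{enumerate}
\end{thm}

\begin{thebibliography}{KCKL00}

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[Arv09]{Arv}
W.~Arveson, The probability of entanglement,
\emph{Comm. Math. Phys.} 286 (2009), 283--312. arXiv:0712.4163.

\bibitem[ASY14]{ASY}
G.~Aubrun, S.~J. Szarek and D.~Ye, Entanglement thresholds for random induced
states, \emph{Comm. Pure Appl. Math.} 67 (2014), 129--171.

\bibitem[Ber09]{Ber}
A.~Berget, A short proof of Gamas's theorem,
\emph{Linear Algebra Appl.} 430 (2009), 791--794.

\bibitem[CD13]{CD13}
L.~Chen and D.~\v Z. \DJ okovi\'c, Dimensions, lengths and separability in
finite-dimensional quantum systems, \emph{J. Math. Phys.} 54 (2013), 022201.
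arXiv:1206.3775.

\bibitem[CD15]{CD15}
L.~Chen and D.~\v Z. \DJ okovi\'c, Boundary of the set of separable states,
\emph{Proc. R. Soc. A} 471 (2015), 20150102. arXiv:1404.0738.

\bibitem[dDK21]{dDK}
P.~J. di~Dio and M.~Kummer, The multidimensional truncated moment problem:
Carath\'eodory numbers from Hilbert functions,
\emph{Math. Ann.} 380 (2021), 267--291.

\bibitem[Gam88]{Gam}
C.~Gamas, Conditions for a symmetrized decomposable tensor to be zero,
\emph{Linear Algebra Appl.} 108 (1988), 83--119.

\bibitem[GH78]{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Har92]{Har}
J.~Harris, \emph{Algebraic geometry: a first course}, Springer, 1992.

\bibitem[HK14]{HK}
K.-C. Ha and S.-H. Kye, Separable states with unique decompositions,
\emph{Comm. Math. Phys.} 328 (2014), 131--153. arXiv:1210.1088.

\bibitem[Hor97]{Hor}
P.~Horodecki, Separability criterion and inseparable mixed states with positive
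partial transposition, \emph{Phys. Lett. A} 232 (1997), 333--339.

\bibitem[HSR03]{HSR}
M.~Horodecki, P.~W. Shor and M.~B. Ruskai, Entanglement breaking channels,
\emph{Rev. Math. Phys.} 15 (2003), 629--641.

\bibitem[Jam78]{Jam}
G.~D. James, \emph{The representation theory of the symmetric groups},
Lecture Notes in Math. 682, Springer, 1978.

\bibitem[KCKL00]{KCKL}
B.~Kraus, J.~I. Cirac, S.~Karnas and M.~Lewenstein, Separability in $2\times N$
composite quantum systems, \emph{Phys. Rev. A} 61 (2000), 062302.

\bibitem[KNP$^+$21]{KNP}
R.~Kukulski, I.~Nechita, \L.~Pawela, Z.~Pucha\l a and K.~\.Zyczkowski,
Generating random quantum channels, \emph{J. Math. Phys.} 62 (2021), 062201.

\bibitem[Loc01]{Loc}
R.~Lockhart, Low rank separable states are a set of measure zero within the set
of low rank states, arXiv:quant-ph/0111051 (2001).

\bibitem[Par04]{Par}
K.~R. Parthasarathy, On the maximal dimension of a completely entangled subspace
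for finite level quantum systems,
\emph{Proc. Indian Acad. Sci. Math. Sci.} 114 (2004), 365--374.

\bibitem[Per96]{Per}
A.~Peres, Separability criterion for density matrices,
\emph{Phys. Rev. Lett.} 77 (1996), 1413--1415.

\bibitem[RW09]{RW}
M.~B. Ruskai and E.~M. Werner, Bipartite states of low rank are almost surely
entangled, \emph{J. Phys. A} 42 (2009), 095303. arXiv:0812.0405.

\bibitem[WS08]{WS}
J.~Walgate and A.~J. Scott, Generic local distinguishability and completely
entangled subspaces, \emph{J. Phys. A} 41 (2008), 375305.

\end{thebibliography}
\end{document}
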